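\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\It}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Chat}{\hat{C}}
\newcommand{\HConn}{\mathrm{Conn}^\infty}
\newcommand{\NConn}{\widehat{\mathrm{Conn}}{}^\infty}
\newcommand{\HRep}{\mathrm{Rep}^\infty}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Ftr}{F_{\mathrm{tr}}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
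\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{The Riemann--Hilbert Correspondence for Higher Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every higher Lie algebroid $\Ascr$, the Riemann--Hilbert $A_\infty$-functor is a quasi-equivalence between the representations up to homotopy of $\Ascr$ and the smooth representations up to homotopy of its homotopy groupoid $\Pi_\infty(\Ascr)$. No integrability, regularity or compactness is assumed. The inverse is a strict differentiation functor, and the natural isomorphism that witnesses this is given by a closed formula which remains valid for non-flat connections. We use the formula to determine which $\Pi_\infty(\Ascr)$-connections are parallel transports, to extend the correspondence to connections with scalar curvature, and to prove a conjecture of Zeng on sheafified morphism complexes.
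\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent The classical Riemann--Hilbert correspondence
\[
\mathrm{Flat}(M)\cong\mathrm{Rep}(\Pi_1(M))
\]
identifies flat connections over a manifold with smooth representations of its fundamental groupoid. One can prove it in three steps:
\begin{enumerate}
\item integrate a connection to its parallel transport,
\item differentiate a representation along short paths,
\item compare a representation with the parallel transport of its derivative.
\end{enumerate}

Holtrop and Pedregal \cite{HP} recently carried out the first step for an arbitrary higher Lie algebroid $\Ascr\to M$. They construct an $A_\infty$-functor
\[
\RH:\HConn(\Ascr)\to\HConn(\Pi_\infty(\Ascr))
\]
between the curved dg-categories of connections on graded vector bundles. Here $\Pi_\infty(\Ascr)$ is the homotopy groupoid of $\Ascr$, and its cochains are smooth in the diffeological sense. The functor preserves the flat objects, which are called representations up to homotopy, or ruths.

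This existence theorem leaves three questions. Is $\RH$ an equivalence on ruths? Can it be inverted on non-flat connections? What exactly is its image? We answer all three by carrying out the other two steps.

\begin{introthm}[cf. Theorem \ref{thm:flat}]\label{thm:A}
For every higher Lie algebroid $\Ascr$, the functor
\[
\RH:\HRep(\Ascr)\to\HRep(\Pi_\infty(\Ascr))
\]
is an $A_\infty$-quasi-equivalence. Moreover, every ruth of $\Pi_\infty(\Ascr)$ on a graded vector bundle $E$ is canonically isomorphic to the parallel transport of a ruth of $\Ascr$ on the same bundle $E$.
\end{introthm}

The functor $\RH$ goes back to the iterated integrals of Chen and Gugenheim \cite{Chen,Gug} and to the work of Igusa \cite{Igusa}. For Lie algebroids it is due to Arias Abad and Sch\"atz \cite{AS13}. To our knowledge, it was known to be an equivalence only in special cases. Block and Smith \cite{BS} treated $\Ascr=TM$ for compact $M$, with no smoothness condition on cochains; see also \cite{CHL}. Antweiler \cite{Ant} extended their theorem to non-compact $M$ and to scalar curvature. Zeng \cite{Zeng25} treated regular foliations on compact manifolds, for complexes with cohomology of locally constant rank and with sheafified morphisms. In \cite{Zeng26} he proved the quasi-equivalence without these restrictions on coefficients and morphisms for one singular example, the Lie $2$-algebroid resolving the foliation $\langle x\del_x,y\del_x\rangle$ on open subsets of $\R^2$. That proof differentiates ruths on a finite-dimensional model of the homotopy groupoid. Our proof needs no such model. It also settles the ``raw Hom comparison'' conjecture of \cite{Zeng25}, for all higher Lie algebroids (Corollary \ref{cor:zeng}).

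Theorem \ref{thm:A} is the flat part of a statement about all connections. Let $\NConn(\Pi_\infty(\Ascr))$ be the subcategory of $\HConn(\Pi_\infty(\Ascr))$ with the same objects and with normalized morphisms. The functor $\RH$ takes values in it.

\begin{introthm}[cf. Theorems \ref{thm:VE} and \ref{thm:curved}]\label{thm:B}
There is a strict functor of curved dg-categories
\[
\VE:\NConn(\Pi_\infty(\Ascr))\to\HConn(\Ascr)
\]
with $\VE\circ\RH=\id$, and there is an explicit $A_\infty$-natural isomorphism $T:\RH\circ\VE\Rightarrow\id$.
\end{introthm}

On an object $F$, the isomorphism $T$ is a gauge transformation from $\RH(\VE(F))$ to $F$ whose failure to be closed is an integral of the curvature of $F$. This error cannot be removed: a non-flat connection need not admit a closed isomorphism to any parallel transport (Example \ref{ex:curved}). The formula for $T$ shows, however, what distinguishes parallel transports. Call a cochain \emph{radial} if, whenever its first few vertices are frozen, its derivative in the remaining ones is a form in radial gauge about the last frozen vertex (Definition \ref{def:radial}).

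\begin{introthm}[cf. Theorem \ref{thm:image}]\label{thm:C}
The functor $\RH$ is a bijection from the $\Ascr$-connections on $E$ onto the $\Pi_\infty(\Ascr)$-connections on $E$ that are radial and have radial curvature.
\end{introthm}

Finally, the formula gives a version for arbitrary $\Ascr$ of the projectively flat correspondence of \cite{Ant}.

\begin{introthm}[cf. Theorem \ref{thm:scalar}]\label{thm:D}
Let $h\in C^2(\Ascr)$ be closed. The dg-category of $\Ascr$-connections with curvature $h\cdot\id$ is $A_\infty$-quasi-equivalent to the dg-category of ruths of $\Pi_\infty(\Ascr)$ twisted by the cocycle $\exp(-\int h)$.
\end{introthm}

The proofs rest on one observation. A simplex $\sigma:T\Delta^m\to\Ascr$ contains all the affine simplices of $\Delta^m$, so a cochain on $\Pi_\infty(\Ascr)$ restricts to a smooth cochain on the pair groupoid of $\Delta^m$. There, differentiation and the natural isomorphism can be written down by hand. The algebroid enters only once, in Theorem \ref{thm:natural}: a family of forms on the simplices of $\Ascr$ that is smooth and natural under affine maps comes from a function on $\Ascr$.

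Several ingredients have precedents. Our functor $\VE$ is a version of the van Est map, studied for Lie groupoids in \cite{Crainic}, for their ruths in \cite{AS11}, and for higher stacks and groupoids in \cite{Nuiten,CdH}. Those results start from a finite-dimensional integration, and they give isomorphisms under connectivity assumptions. The linear part of $T$ is a prism operator, in the spirit of the homotopies of \cite{MS}. The proof of Theorem \ref{thm:natural} combines the homotopy lemma of \v Severa and \v Sira\v n \cite{SS} with an invariant-theoretic argument of the kind used by Freed and Hopkins \cite{FH}. For trivial coefficients and nilpotent algebras, a comparison with continuous cochains goes back to Brown and Szczarba \cite{BrSz}.

Section \ref{sect:connections} fixes the categories and our signs. Section \ref{sect:integrals} reviews the functor $\RH$, with proofs, in the form that we need. We construct $\VE$ in Section \ref{sect:VE}, prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} in Section \ref{sect:RH}, and prove Theorem \ref{thm:C} in Section \ref{sect:image}. The appendix compares normalized and arbitrary morphisms of ruths.

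\section{Higher connections}\label{sect:connections}

Throughout, $(\Ascr\to M,Q)$ is a higher Lie algebroid. That is, $\Ascr$ is a non-negatively graded manifold with finitely many local generators in each degree, and $Q$ is a degree $1$ derivation of its algebra of functions $C(\Ascr)$ with $Q^2=0$. Graded vector bundles have finite total rank. They are defined over $\K=\R$ or $\mathbb{C}$, and scalar forms and cochains take values in $\K$. We write $I=[0,1]$.

\subsection{Algebroid and groupoid connections}

\begin{definition}
An \textbf{$\Ascr$-connection} on a graded vector bundle $E\to M$ is a degree $1$ operator $D$ on $C(\Ascr)\otimes_{C^\infty(M)}\Gamma(E)$ satisfying the Leibniz rule with respect to $Q$. Its \textbf{curvature} is $K_D=D^2$. These are the objects of the curved dg-category $\HConn(\Ascr)$. The morphisms $(E',D')\to(E,D)$ are the elements $\eta$ of $C(\Ascr)\otimes_{C^\infty(M)}\Gamma(\Hom(E',E))$, with $D\eta=D\circ\eta-(-1)^{|\eta|}\eta\circ D'$.
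\end{definition}

Let $\Delta^k=\{1\geq t_1\geq\dots\geq t_k\geq0\}$, with vertices $e_0=(0,\dots,0)$, $e_1=(1,0,\dots,0)$, \dots, $e_k=(1,\dots,1)$. The \textbf{homotopy groupoid} $\Pi=\Pi_\infty(\Ascr)$ has as $k$-simplices the morphisms $\sigma:T\Delta^k\to\Ascr$. We also write $\sigma$ for the base map. A family $\sigma_r\in\Pi_k$, with $r$ in an open subset of a Euclidean space, is a \textbf{plot} if the base maps and the forms $\sigma_r^*\xi$, $\xi\in C(\Ascr)$, are jointly smooth in $(r,t)$.

For $\sigma\in\Pi_m$ and $x_0,\dots,x_k\in\Delta^m$, let $[x_0,\dots,x_k]:\Delta^k\to\Delta^m$ be the affine map $e_i\mapsto x_i$. Its composition with $\sigma$ is denoted by $\sigma[x_0,\dots,x_k]\in\Pi_k$. The faces $d_i$ and degeneracies $s_i$ are special cases.

\begin{definition}
A \textbf{cochain} $c:E'\to E$ of bidegree $(p,q)$ assigns to each $\sigma\in\Pi_p$ an element $c(\sigma)\in\Hom^q(E'_{\sigma(e_p)},E_{\sigma(e_0)})$, smoothly along plots. We call $p$ its cochain degree and $|c|=p+q$ its degree. It is \textbf{normalized} if it vanishes on degenerate simplices. For $c'$ of bidegree $(p',q')$ we set
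\[
(cc')(\sigma)=(-1)^{qp'}c(\sigma[e_0,\dots,e_p])\,c'(\sigma[e_p,\dots,e_{p+p'}]),\qquad \delta^\circ c=\sum_{i=1}^p(-1)^id_i^*c .
\]

A \textbf{$\Pi$-connection} on $E$ is a sum $F=\sum_{k\geq0}F_k$ of cochains $E\to E$ of bidegree $(k,1-k)$, such that $F_1$ is the identity on degenerate edges and $F_k$ is normalized for $k\geq2$. These are the objects of the curved dg-category $\HConn(\Pi)$. The morphisms $(E',F')\to(E,F)$ are the finite sums of cochains $E'\to E$, and
\[
K_F=\delta^\circ F+FF,\qquad Dc=\delta^\circ c+Fc-(-1)^{|c|}cF'.
\]
The normalized morphisms form a subcategory $\NConn(\Pi)$. We write $\HRep(\Ascr)$ and $\HRep(\Pi)$ for the full dg-subcategories of $\HConn(\Ascr)$ and $\HConn(\Pi)$ on the objects with zero curvature, the \textbf{ruths}.
\end{definition}

These signs are those of \cite{Zeng26}. They differ from those of \cite{HP} by a sign in each bidegree, which on connections is $F_k\mapsto(-1)^{k(k-1)/2}F_k$. A morphism of degree $0$ is invertible exactly when its component of cochain degree $0$ is invertible, because the other components lower the degree in the bundles.

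\subsection{Restriction to a simplex}

From now on $P$ denotes a standard simplex $\Delta^m$. For $\sigma:TP\to\Ascr$ and a cochain $c$ of cochain degree $k$, put
\[
c_\sigma(x_0,\dots,x_k):=c(\sigma[x_0,\dots,x_k]),\qquad x_i\in P.
\]

\begin{lemma}\label{lem:restriction}
The section $c_\sigma$ is smooth on $P^{k+1}$ up to the boundary, jointly with the parameter of any plot. Conversely, every family $\{c_\sigma\}$ that has this property and is natural under affine maps of simplices comes from a unique cochain.
\end{lemma}

\begin{proof}
Locally, $P^{k+1}$ is a product of lines and half-lines. Substitute $r_i^2$ for the coordinate on each half-line. The simplices $\sigma[x_0,\dots,x_k]$ then form a plot, so $c_\sigma$ becomes a smooth function that is even in each $r_i$. By Whitney's theorem \cite{Whitney}, such a function is a smooth function of the $r_i^2$ and the remaining variables. For the converse, set $c(\sigma)=c_\sigma(e_0,\dots,e_k)$ for $\sigma\in\Pi_k$.
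\end{proof}

Let $\Chat^k(P)$ be the space of smooth functions on $P^{k+1}$ that vanish whenever two consecutive arguments agree. With the cup product and $\delta=\sum_{i=0}^{k+1}(-1)^id_i^*$, the space $\Chat(P)$ is a dga.

Choose graded trivializations $\sigma^*E\cong P\times V$. An $\Ascr$-connection then pulls back to $d+\omega$, with $\omega\in\Omega(P)\otimes\End(V)$ of degree $1$. A $\Pi$-connection becomes $F_\sigma=\Ftr+f$, where $\Ftr$ is the constant $1$-cochain $\id_V$ and $f\in\Chat(P)\otimes\End(V)$ has degree $1$. Since $\delta=\delta^\circ+[\Ftr,\cdot]$, we have
\begin{equation}\label{eq:local}
(K_F)_\sigma=\delta f+f^2,\qquad (Dc)_\sigma=\delta c_\sigma+fc_\sigma-(-1)^{|c|}c_\sigma f'.
\end{equation}
Changes of trivialization $\phi$, $\phi'$ act by
\begin{equation}\label{eq:gauge}
\omega\mapsto\phi^{-1}\omega\phi+\phi^{-1}d\phi,\qquad f\mapsto\phi^{-1}f\phi+\phi^{-1}\delta\phi,\qquad c_\sigma\mapsto\phi^{-1}c_\sigma\phi'.
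\end{equation}
Along a plot, the trivializations can be chosen smoothly, locally in the parameter.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity}-functors}\label{sect:words}

A \textbf{word} in a curved dg-category is a tensor $w=[c_1|\cdots|c_\ell]$ of morphisms $c_i:E_i\to E_{i-1}$. Its degree is $|w|=\sum_i(|c_i|-1)$. There is one empty word $[\,]$ for each object. Juxtaposition means concatenation, and $w_{>1}$ and $w_{<\ell}$ are obtained by deleting the first and the last letter. The bar differential $b$ is the degree $1$ coderivation with components
\[
[\,]\mapsto-[K],\qquad [c]\mapsto-[Dc],\qquad [c|c']\mapsto(-1)^{|c|}[cc'].
\]
For linear maps $\Phi,\Psi$ from words to morphisms of a second curved dg-category, put
\[
\del\Phi=D\circ\Phi-(-1)^{|\Phi|}\Phi\circ b,\qquad (\Phi*\Psi)(w)=\sum_{w=w'w''}(-1)^{|\Psi||w'|}\Phi(w')\Psi(w'').
\]
The unit $\one$ for $*$ sends empty words to identities and all other words to zero.

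\begin{definition}
An \textbf{$A_\infty$-functor} is a map on objects together with a map $\Phi$ of degree $1$ on words such that $\Phi[\,]=0$ and $\del\Phi+\Phi*\Phi+K\one=0$. On empty words the equation says that $\Phi[K_E]$ is the curvature of $\Phi(E)$. The functor is \textbf{strict} if it vanishes on words of length at least $2$. In particular, $\id[c]=c$ defines the identity functor.

An \textbf{$A_\infty$-natural transformation} $T:\Psi\Rightarrow\Phi$ is a degree $0$ map with $T(w):\Psi(E_\ell)\to\Phi(E_0)$ and
\begin{equation}\label{eq:natural}
\del T+\Phi*T-T*\Psi=0.
\end{equation}
It is a \textbf{natural isomorphism} if all the morphisms $T[\,]$ are invertible. In that case $T$ has a $*$-inverse, found by induction on the length of words, which is a natural transformation $\Phi\Rightarrow\Psi$.
\end{definition}

An $A_\infty$-functor of dg-categories is a \textbf{quasi-equivalence} if $c\mapsto\Phi[c]$ is a quasi-isomorphism on every morphism complex and the induced functor on $H^0$ is essentially surjective.

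We will pass from scalar formulas to formulas for connections in two standard steps. First, a map $\Phi$ on words in a dga $B$ extends to words in $B\otimes\End(V)$ by
\[
\Phi[c_1\otimes\alpha_1|\cdots|c_\ell\otimes\alpha_\ell]=\pm\,\Phi[c_1|\cdots|c_\ell]\otimes\alpha_1\cdots\alpha_\ell,
\]
with the Koszul sign. This extension commutes with $\del$ and $*$. Several bundles are handled by taking $V=\bigoplus_iV_i$. Second, suppose that the objects of a word $w$ carry connections given by degree $1$ elements $f^0,\dots,f^\ell$, as in \eqref{eq:local}. Put $[f]^\bullet=\sum_{n\geq0}[f|\cdots|f]$, with $n$ letters in the $n$th term, and
\[
\widetilde w:=[f^0]^\bullet[c_1][f^1]^\bullet\cdots[c_\ell][f^\ell]^\bullet.
\]
It follows directly from the definition of $b$ that
\begin{equation}\label{eq:twist}
b\,\widetilde w=\widetilde{bw},\qquad\text{and the splittings of $\widetilde w$ sum to }\sum_{w=w'w''}\widetilde{w'}\otimes\widetilde{w''}.
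\end{equation}
On the left, $b$ is the bar differential of the dga. On the right, it is that of the curved category.

\section{Iterated integrals}\label{sect:integrals}

The results of this section are essentially known \cite{Chen,Gug,AS13,Ant,HP}. We include proofs to fix the signs, and because we need the formulas later.

Let $S$ be a manifold with corners and $\theta:I\times S\to P$ a smooth family of paths, with corners allowed at finitely many fixed times. For $\eta\in\Omega(P)$ write $\theta^*\eta=\eta(t)+dt\wedge a_\eta(t)$, where $\eta(t)$ and $a_\eta(t)$ are forms on $S$. The \textbf{iterated integral} of a word is
\[
\It_\theta[\eta_1|\cdots|\eta_\ell]:=\int_{0\leq t_1\leq\dots\leq t_\ell\leq1}a_{\eta_1}(t_1)\wedge\dots\wedge a_{\eta_\ell}(t_\ell)\,dt_1\cdots dt_\ell\in\Omega(S),
\]
with $\It_\theta[\,]=1$. It vanishes if one of the letters is a function. It is unchanged by reparametrizing the time, and for concatenated families $\It_{\theta'\theta''}(w)=\sum_{w=w'w''}\It_{\theta'}(w')\wedge\It_{\theta''}(w'')$.

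Call a tangent vector $X$ of $S$ \textbf{thin} if $\theta_*X$ and $\del_t\theta$ are linearly dependent at all times. In that case $\iota_Xa_\eta(t)=0$ for all $\eta$ and $t$, so $\iota_X\It_\theta(w)=0$.

\begin{definition}
Let $x_0,\dots,x_k\in P$ with $k\geq1$, and let $s\in I^{k-1}$. Define
\[
y_0=x_0,\qquad y_k=x_k,\qquad y_i=(1-s_i)x_i+s_iy_{i+1}\quad(0<i<k),
\]
and let $\theta(\cdot,s)$ be the polygon with corners $y_0,\dots,y_k$, spending time $1/k$ on each side. For a non-empty word $w$ in $\Omega(P)$ of degree $k-1\geq0$, put
\[
\psi(w)(x_0,\dots,x_k):=\int_{I^{k-1}}\It_\theta(w).
\]
For a function $\eta$ put $\psi[\eta]=\eta$. On all remaining words put $\psi=0$.
\end{definition}

The family $\theta$ is the cube-to-simplex family used in \cite{Ant,HP}.

\begin{proposition}\label{prop:psi}
The map $\psi$ is an $A_\infty$-morphism $\Omega(P)\to\Chat(P)$, natural under affine maps. It vanishes on words of length at least $2$ that contain a function, and $\psi[\eta](x_0,\dots,x_k)=\int_{[x_0,\dots,x_k]}\eta$.
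\end{proposition}

\begin{proof}
Naturality and the vanishing statement are clear. The first sides of the polygons parametrize the simplex $[x_0,\dots,x_k]$ with its orientation, and the other sides lie in a face. This gives the formula for $\psi[\eta]$.

Suppose that $x_i=x_{i+1}$. If $k=1$ the path is constant. If $k\geq2$, let $X=\del_{s_1}$ for $i=0$, let $X=\del_{s_{k-1}}$ for $i=k-1$, and let $X=s_i\del_{s_i}-s_{i+1}\del_{s_{i+1}}$ otherwise. Then $X$ moves at most one corner, which slides along the straight segment joining its two neighbours. So $X$ is thin, and it is non-zero almost everywhere. Hence the top-degree form $\It_\theta(w)$ vanishes, and $\psi(w)$ is normalized.

We have $da_\eta=\del_t\eta(t)-a_{d\eta}$ and $a_{\eta\wedge\eta'}=a_\eta\wedge\eta'(t)+(-1)^{|\eta|}\eta(t)\wedge a_{\eta'}$. Integrating the time derivatives gives Chen's formula
\[
d\It_\theta(w)=\It_\theta(bw)-\eta_1(x_0)\It_\theta(w_{>1})+(-1)^{|w_{<\ell}|}\It_\theta(w_{<\ell})\eta_\ell(x_k),
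\]
where $\eta(x)$ means $0$ unless $\eta$ is a function. Take $|w|=k-2$ with $k\geq1$, and integrate over $I^{k-1}$ using Stokes's theorem. On the face $s_i=1$, which has sign $(-1)^{i-1}$, the family is that of $(x_0,\dots,\widehat{x_i},\dots,x_k)$. These faces contribute $-\delta^\circ\psi(w)$. On the face $s_i=0$, which has sign $(-1)^i$, the family is the concatenation of those of $(x_0,\dots,x_i)$ and $(x_i,\dots,x_k)$. It contributes the splittings $w=w'w''$ with $|w'|=i-1$. The two splittings with an empty factor give the two outer terms of $-\delta\psi(w)$. The other splittings, together with the last two terms of Chen's formula, give $-(\psi*\psi)(w)$. Thus $\psi(bw)=-\delta\psi(w)-(\psi*\psi)(w)$. For $k=0$ this identity only says that $\psi$ preserves products of functions.
\end{proof}

\begin{definition}
Let $D$ be an $\Ascr$-connection and $w$ a non-empty word in $\HConn(\Ascr)$. On a simplex $\sigma$, choose trivializations, write $\sigma^*D=d+\omega$, and set
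\begin{equation}\label{eq:RH}
\RH(D)_\sigma:=\Ftr+\psi([\omega]^\bullet),\qquad \RH(w)_\sigma:=\psi\big(\widetilde{\sigma^*w}\big).
\end{equation}
\end{definition}

Up to the sign conventions, this is the functor of \cite{HP}, computed with the trivial connection as auxiliary connection on each simplex.

\begin{proposition}\label{prop:RH}
The formulas \eqref{eq:RH} are independent of the trivializations and define an $A_\infty$-functor $\RH:\HConn(\Ascr)\to\NConn(\Pi)$.
\end{proposition}

\begin{proof}
Fix a cochain degree $k$. The terms with $N$ inserted letters are polynomially many in $N$. Each is an integral, over a time simplex of volume at most $1/N!$, of a product in a fixed finite-dimensional algebra. Their sum is therefore $O(C^N/N!)$ for some $C$, locally uniformly in the parameter of a plot, and the same holds for each derivative in the vertices and the parameter. So the series converge absolutely in the $C^\infty$ topology.

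Let $\tau_i(t',t)$ solve $\del_t\tau_i=\tau_ia_{\omega^i}(t)$ with $\tau_i(t',t')=1$, where $\omega^i$ is the connection form of the $i$th object. Summing the series gives
\[
\It_\theta\big(\widetilde{\sigma^*w}\big)=\int_{t_1\leq\dots\leq t_\ell}\tau_0(0,t_1)a_{\eta_1}(t_1)\tau_1(t_1,t_2)\cdots a_{\eta_\ell}(t_\ell)\tau_\ell(t_\ell,1)\,dt_1\cdots dt_\ell ,
\]
where $\sigma^*w=[\eta_1|\cdots|\eta_\ell]$, and the right-hand side is $\tau_0(0,1)$ for $\ell=0$. Under \eqref{eq:gauge}, $\tau_i(t',t)$ becomes $\phi_i(\theta(t'))^{-1}\tau_i(t',t)\phi_i(\theta(t))$. The endpoints of the paths are fixed, so the components of \eqref{eq:RH} of cochain degree $k\geq1$ are multiplied by $\phi_0(x_0)^{-1}$ on the left and by $\phi_\ell(x_k)$ on the right. For $k=0$ the same is obvious. Hence \eqref{eq:RH} defines cochains by Lemma \ref{lem:restriction}. The functor equation is $\del\psi+\psi*\psi=0$ evaluated on $\widetilde{\sigma^*w}$, by \eqref{eq:local} and \eqref{eq:twist}.
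\end{proof}

\section{The differentiation functor}\label{sect:VE}

\subsection{Differentiation on a simplex}

\begin{definition}
For a smooth function $c$ on $P^{k+1}$, define $\nu(c)\in\Omega^k(P)$ by
\[
\nu(c)_x(v_1,\dots,v_k):=\sum_{\pi\in\mathfrak{S}_k}\operatorname{sgn}(\pi)\big(\del^{(1)}_{v_{\pi(1)}}\cdots\del^{(k)}_{v_{\pi(k)}}c\big)(x,\dots,x),
\]
where $\del^{(i)}$ differentiates in the variable $x_i$.
\end{definition}

\begin{lemma}\label{lem:nu}
The map $\nu:\Chat(P)\to\Omega(P)$ is a morphism of dgas. It is natural under affine maps and is the identity in degree $0$. Moreover $\nu\circ\psi=\id$, that is, $\nu\psi[\eta]=\eta$ and $\nu\psi$ vanishes on longer words.
\end{lemma}

\begin{proof}
Naturality is the chain rule. We have $\nu(g_0\otimes\dots\otimes g_k)=g_0\,dg_1\wedge\dots\wedge dg_k$, so $\nu\delta=d\nu$ on such products. Both sides are differential operators and the products span all polynomials, so the identity holds in general.

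By continuity it suffices to check the other identities at interior points $x$. There, Hadamard's lemma in the variables $x_i-x_{i-1}$ shows that a normalized $c$ satisfies
\begin{equation}\label{eq:leading}
c(x+\epsilon v_0,\dots,x+\epsilon v_k)=\epsilon^kc^{\mathrm{top}}_x(v_1-v_0,\dots,v_k-v_{k-1})+O(\epsilon^{k+1})
\end{equation}
for a multilinear form $c_x^{\mathrm{top}}$. Differentiating in $x_k$, then in $x_{k-1}$, and so on, we find that $\nu(c)_x=\sum_\pi\operatorname{sgn}(\pi)\,c_x^{\mathrm{top}}\circ\pi$. The leading term of a cup product is the tensor product of the leading terms, so $\nu$ is multiplicative.

The leading term of $\psi[\eta]$ is $\eta_x/k!$, which gives $\nu\psi[\eta]=\eta$. On a simplex of size $\epsilon$ the first derivatives of $\theta$ are $O(\epsilon)$. Hence the $k$-cochain $\psi[\eta_1|\cdots|\eta_\ell]$ vanishes to order $\sum_i|\eta_i|=k+\ell-1$, and $\nu$ kills it when $\ell\geq2$.
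\end{proof}

\subsection{Natural forms}

\begin{definition}
Let $W\to M$ be a vector bundle. A \textbf{natural $k$-form} with values in $W$ is a family of forms $\alpha_\sigma\in\Omega^k(\Delta^m,\sigma^*W)$, for all $m\geq0$ and $\sigma\in\Pi_m$, that is smooth along plots and satisfies $\alpha_{\sigma\circ L}=L^*\alpha_\sigma$ for every affine map $L$ between simplices.
\end{definition}

\begin{theorem}\label{thm:natural}
For every natural $k$-form $\alpha$ there is a unique $\xi\in C^k(\Ascr)\otimes_{C^\infty(M)}\Gamma(W)$ such that $\alpha_\sigma=\sigma^*\xi$ for all $\sigma$.
\end{theorem}

The difficulty is that simplices of $\Ascr$ are solutions of a non-linear equation. We first produce solutions from free data. Fix a chart $U\subseteq M$ over which $\Ascr$ has coordinates $\xi^a$ of degrees $|a|\geq0$, and put $Q^a=Q\xi^a$. For an open set $O\subseteq\R^k$, a morphism $TO\to\Ascr|_U$ is a tuple of forms $A^a\in\Omega^{|a|}(O)$ with
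\[
dA^a=Q^a(A),
\]
whose part $A^\circ$ of degree $0$ takes values in $U$. We call such a tuple a \textbf{solution}, and write $A^+$ for its part of positive degree. Only the finitely many coordinates of degree at most $k$ play a role.

\begin{lemma}\label{lem:solutions}
To each $x\in U$ and each tuple $B=(B^a)_{|a|>0}$ of germs at $0\in\R^k$ of forms of degrees $|a|$, one can assign a germ of solution $\Sol(x,B)$ such that:
\begin{enumerate}[label=(\roman*)]
\item smooth finite-dimensional families of pairs $(x,B)$ give smooth families of solutions;
\item $\Sol(x,L^*B)=L^*\Sol(x,B)$ for every linear map $L:\R^k\to\R^k$;
\item the value of $\Sol(x,B)$ at $0$ is $(x,B(0))$;
\item $\Sol(A^\circ(0),A^+)=A$ for every germ of solution $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the homotopy lemma of \cite[Section 3]{SS}. Let $m:I\times\R^k\to\R^k$ be $m(s,t)=st$. Put $H^a_s=\iota_{\del_s}m^*B^a$ for $|a|>0$, and $H^a_s=0$ for $|a|=0$. We look for forms $\widetilde A^a=A^a_s+ds\wedge H_s^a$ such that $\Theta^a:=d\widetilde A^a-Q^a(\widetilde A)$ satisfies $\iota_{\del_s}\Theta^a=0$. With $\del_j$ the left derivative in $\xi^j$, this condition reads
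\begin{equation}\label{eq:ode}
\frac{d}{ds}A^a_s=dH_s^a+\sum_jH_s^j\wedge(\del_jQ^a)(A_s).
\end{equation}
We impose $A_0^\circ=x$ and $A_0^+=0$.

For each $t$, \eqref{eq:ode} is an ordinary differential equation in finitely many unknowns. At $t=0$ we have $H_s^a=0$, and $dH_s^a=|a|s^{|a|-1}B^a(0)$ for $|a|>0$. So the solution at $t=0$ is $A_s^\circ=x$, $A_s^a=s^{|a|}B^a(0)$, and it exists for all $s\in I$. Hence the solution exists on $I$ for $t$ near $0$, and it depends smoothly on $t$ and on parameters. Set $\Sol(x,B)=A_1$. This gives (i) and (iii).

Since $\sum_jQ^j\del_jQ^a=Q^2\xi^a=0$, we have $d\Theta^a=-\sum_j\Theta^j\wedge(\del_jQ^a)(\widetilde A)$. Contracting with $\del_s$ gives a linear homogeneous differential equation in $s$ for $\Theta$. At $s=0$ we have $\Theta=0$, because each $Q^a$ has positive degree. So $\Theta=0$, and $A_1$ is a solution.

The last two properties follow from uniqueness for \eqref{eq:ode}. For (ii), note that $m$ commutes with $L$. For (iv), note that $\widetilde A=m^*A$ solves \eqref{eq:ode} with $B=A^+$.
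\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
By naturality, $\alpha_A$ makes sense for every morphism $A:TO\to\Ascr$ with $O\subseteq\R^m$ open: near a point of $O$, restrict $A$ to a small $m$-simplex containing the point in its interior. Two choices agree, since they contain a common smaller simplex. The extended family is again natural under affine maps and smooth in parameters. A $k$-form on a simplex is determined by its pullbacks along affine maps from $\R^k$ through interior points. Therefore $\alpha_\sigma=\sigma^*\xi$ for all $\sigma$ if and only if $\alpha_A(0)=(A^*\xi)(0)$ for all germs $A$ at $0\in\R^k$. We work over a chart $U$ on which $W$ is trivial, and treat one real component at a time.

\emph{Uniqueness.} Suppose that $(A^*\xi)(0)=0$ for all germs $A$, and let $\xi^{a_1}\cdots\xi^{a_n}$ be a non-zero monomial of degree $k$ in the coordinates of positive degree. Partition $\{1,\dots,k\}$ into sets $J_1,\dots,J_n$ of sizes $|a_1|,\dots,|a_n|$, and take the constant forms $B^a=\lambda_a\sum_{i:\,a_i=a}dt_{J_i}$. By Lemma \ref{lem:solutions}(iii), $(\Sol(x,B)^*\xi)(0)$ is a polynomial in the $\lambda_a$. Its coefficient of $\lambda_{a_1}\cdots\lambda_{a_n}$ is a non-zero multiple of the coefficient of the monomial in $\xi$ at $x$. Hence $\xi=0$. In particular, local solutions to the existence problem glue.

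\emph{Existence.} Put
\[
G(x,B):=\alpha_{\Sol(x,B)}(0)(\del_1,\dots,\del_k).
\]
By Lemma \ref{lem:solutions}(i) and (ii), $G$ is smooth along smooth families, and
\begin{equation}\label{eq:equivariance}
G(x,L^*B)=\det(L)\,G(x,B)
\end{equation}
for all linear maps $L$. We use \eqref{eq:equivariance} for scalar, diagonal and permutation matrices in turn.

Give $t^\beta dt_J$ the weight $|\beta|+|J|$. Write $B=B'+B''$, where $B'$ consists of the Taylor terms of weight at most $k$. If $L_\epsilon(t)=\epsilon t$, then $L_\epsilon^*B''=\epsilon^{k+1}C_\epsilon$ with $C_\epsilon$ smooth in $(\epsilon,t)$. The function $\bar G(\epsilon,r)=G(x,L_\epsilon^*B'+rC_\epsilon)$ is smooth, so
\[
\epsilon^k\big(G(x,B)-G(x,B')\big)=\bar G(\epsilon,\epsilon^{k+1})-\bar G(\epsilon,0)=O(\epsilon^{k+1}).
\]
Thus $G(x,B)=G(x,B')$. The forms $B'$ range over a finite-dimensional space in which all weights are positive. Differentiating $G(x,L_\epsilon^*B')=\epsilon^kG(x,B')$ $k$ times at $\epsilon=0$, we see that $G$ is a polynomial in the Taylor coefficients of $B$, with coefficients smooth in $x$.

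By \eqref{eq:equivariance} for diagonal matrices, each monomial of $G$ contains each of the indices $1,\dots,k$ exactly once. It is thus a product of coefficients of terms $t_{J_i'}\,dt_{J_i}$ in forms $B^{a_i}$, where $t_{J'}=\prod_{j\in J'}t_j$ and the sets $J_i,J_i'$ together partition $\{1,\dots,k\}$.

By \eqref{eq:equivariance} for permutation matrices, $G$ equals its own alternation over $\mathfrak{S}_k$. A monomial with some $|J_i'|\geq2$ is fixed by a transposition, so its alternation is zero. Any other monomial is a product of components of the $B^{a_i}(0)$ and of their first derivatives. Its alternation is a multiple of the top coefficient of the corresponding wedge product of the forms $B^{a_i}(0)$ and $dB^{a_i}(0)$. Consequently
\[
G(x,B)\,dt_1\wedge\dots\wedge dt_k=\sum_\mu g_\mu(x)\,\mu\big(B(0),dB(0)\big),
\]
where the $g_\mu$ are smooth on $U$ and the $\mu$ are finitely many wedge monomials of degree $k$.

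Now let $A$ be a germ of solution. By Lemma \ref{lem:solutions}(iv) we may take $x=A^\circ(0)$ and $B=A^+$, and then $dB^a=Q^a(A)$. Hence $\alpha_A(0)=(A^*\xi)(0)$ for $\xi=\sum_\mu g_\mu\,\mu(\xi^a,Q^a)\in C^k(\Ascr|_U)$.
\end{proof}

\subsection{The functor}

\begin{theorem}\label{thm:VE}
There is a unique strict functor of curved dg-categories $\VE:\NConn(\Pi)\to\HConn(\Ascr)$ that preserves the underlying bundles and satisfies
\[
\sigma^*\VE(F)=d+\nu(f),\qquad\sigma^*\VE(c)=\nu(c_\sigma)
\]
on every simplex and in every trivialization, where $F_\sigma=\Ftr+f$. Moreover $\VE\circ\RH=\id$.
\end{theorem}

\begin{proof}
Since $\nu$ is a morphism of dgas and is the identity on functions, it intertwines the transformation rules \eqref{eq:gauge}. So $d+\nu(f)$ and $\nu(c_\sigma)$ do not depend on the trivializations. By Lemmas \ref{lem:restriction} and \ref{lem:nu}, $\nu(c_\sigma)$ is a natural form with values in $\Hom(E',E)$, and Theorem \ref{thm:natural} defines $\VE(c)$. For objects, choose any $\Ascr$-connection $D_0$ on $E$, for instance one induced by linear connections on the $E^i$ through the anchor. Then apply Theorem \ref{thm:natural} to the natural form $d+\nu(f)-\sigma^*D_0$.

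By the uniqueness in Theorem \ref{thm:natural}, identities in $\HConn(\Ascr)$ can be checked after pulling back to simplices. There, \eqref{eq:local} and Lemma \ref{lem:nu} show that $\VE$ preserves composition, units, $D$ and curvature. Finally, $\VE\circ\RH=\id$ follows by applying $\nu\circ\psi=\id$ to \eqref{eq:RH}.
\end{proof}

\section{The Riemann--Hilbert correspondence}\label{sect:RH}

\subsection{The natural isomorphism on a simplex}

Consider the $A_\infty$-morphism
\[
\gamma:\Chat(P)\to\Chat(P),\qquad\gamma[c_1|\cdots|c_\ell]:=\psi[\nu c_1|\cdots|\nu c_\ell].
\]
It satisfies $\gamma([1]w)=\one(w)$. To compare it with the identity, we freeze the first vertices of a cochain and apply $\gamma$ in the remaining ones.

\begin{definition}
Set $u[\,]=1$. For $c\in\Chat^n(P)$ and a word $w$, set
\begin{equation}\label{eq:u}
u([c]w)(x_0,\dots,x_k):=\sum_{p}(-1)^p\,\gamma\big([c(x_0,\dots,x_p,-)]\,w\big)(x_p,\dots,x_k).
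\end{equation}
Here $0\leq p\leq\min(k,n-1)$, and $c(x_0,\dots,x_p,-)$ is regarded as an element of $\Chat^{n-p-1}(P)$.
\end{definition}

The map $u$ has degree $0$ and is natural under affine maps. Its values are normalized: if $x_i=x_{i+1}$, the terms with $p>i$ vanish because $c$ is normalized, and the others vanish because the values of $\gamma$ are.

\begin{proposition}\label{prop:u}
We have $\del u+\id*u-u*\gamma=0$.
\end{proposition}

\begin{proof}
Let $Z^{p,q}$ be the space of smooth functions $z(x_0,\dots,x_p;x_0',\dots,x_q')$ that are normalized in each of the two groups of variables. Their sum $Z$ is a completion of $\Chat(P)\otimes\Chat(P)$. It is a dg-bimodule over $\Chat(P)$, with the differential of the tensor product, where the left and right actions are the cup products in the first and second group. Define $\kappa:\Chat(P)\to Z$, of degree $-1$, by
\[
(\kappa c)(x_0,\dots,x_p;x'_0,\dots,x'_q):=(-1)^pc(x_0,\dots,x_p,x'_0,\dots,x'_q).
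\]
Then
\begin{equation}\label{eq:kappa}
\kappa(cc')=\kappa(c)c'+(-1)^{|c|}c\,\kappa(c'),\qquad \delta\kappa c+\kappa\delta c=1\otimes c-c\otimes1.
\end{equation}
The first identity holds because the cut falls either in $c$ or in $c'$. In the second, the terms that omit a vertex from a group with at least two vertices cancel in pairs. What remains are the terms of $\kappa\delta c$ that omit a group consisting of a single vertex.

For $z\in Z^{p,q}$ put $\langle z,w\rangle(x_0,\dots,x_k):=\gamma([z(x_0,\dots,x_p;-)]w)(x_p,\dots,x_k)$, so that $u([c]w)=\langle\kappa c,w\rangle$. We have
\begin{equation}\label{eq:pairing}
\langle cz,w\rangle=c\langle z,w\rangle,\qquad\langle1\otimes c,w\rangle=\gamma([c]w),\qquad\langle c\otimes1,w\rangle=c\,\one(w).
\end{equation}
Let $c_1$ be the first letter of $w$; terms involving it are omitted if $w$ is empty. We claim that
\begin{equation}\label{eq:module}
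\delta\langle z,w\rangle=\langle\delta z,w\rangle+(-1)^{|z|}\Big(\langle z,bw\rangle-\langle zc_1,w_{>1}\rangle+\sum_{w=w'w''}(-1)^{|w'|}\langle z,w'\rangle\gamma(w'')\Big).
\end{equation}
For $z=1\otimes c$, this is the equation $\del\gamma+\gamma*\gamma=0$ on the word $[c]w$. For general $z$, apply that equation in the second group of variables, with the first group as parameters. Then set the last variable of the first group equal to the first variable of the second. This last operation is a chain map $Z\to\Chat(P)$, by the computation that proves the Leibniz rule for the cup product. This proves \eqref{eq:module}.

Write $\Sigma=\sum_{w=w'w''}(-1)^{|w'|}\langle\kappa c,w'\rangle\gamma(w'')$. By \eqref{eq:module} and the definition of $b$,
\begin{align*}
\delta u([c]w)&=\langle\delta\kappa c,w\rangle-(-1)^{|c|}\big(\langle\kappa c,bw\rangle-\langle\kappa(c)c_1,w_{>1}\rangle+\Sigma\big),\\
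u(b([c]w))&=-\langle\kappa\delta c,w\rangle-(-1)^{|c|}\big(\langle\kappa c,bw\rangle-\langle\kappa(cc_1),w_{>1}\rangle\big).
\end{align*}
Subtracting, and using \eqref{eq:kappa} and \eqref{eq:pairing}, we get
\begin{align*}
(\del u)([c]w)&=\langle1\otimes c-c\otimes1,w\rangle-\langle c\,\kappa(c_1),w_{>1}\rangle-(-1)^{|c|}\Sigma\\
&=\big(\gamma([c]w)-(-1)^{|c|}\Sigma\big)-c\,u(w)\\
&=(u*\gamma)([c]w)-(\id*u)([c]w).
\end{align*}
On the empty word all three terms vanish.
\end{proof}

\subsection{Arbitrary connections}

We extend $u$ to matrix coefficients as in Section \ref{sect:words}. Formula \eqref{eq:u} and Proposition \ref{prop:u} then hold unchanged.

\begin{theorem}\label{thm:curved}
For a word $w$ in $\NConn(\Pi)$, let $w_\sigma$ be its restriction to a simplex $\sigma$, written in trivializations. The formula
\[
T(w)_\sigma:=u(\widetilde{w_\sigma})
\]
defines an $A_\infty$-natural isomorphism $T:\RH\circ\VE\Rightarrow\id$. For each connection $F$, the morphism $g_F:=T[\,]:\RH(\VE(F))\to F$ is the identity in cochain degree $0$, and
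\begin{equation}\label{eq:defect}
Dg_F=-T[K_F].
\end{equation}
\end{theorem}

\begin{proof}
We drop $\sigma$ from the notation. Let $F=\Ftr+f$ be the connection on the leftmost bundle $E_0$ of $w$. If $w=[c_1]w_{>1}$, then $\widetilde w=[f]\widetilde w+[c_1]\widetilde{w_{>1}}$. If $w$ is empty, then $\widetilde w=[\,]+[f]\widetilde w$. Formula \eqref{eq:u} also makes sense with $\Ftr$ in place of $c$, and it then gives $\gamma([1]\widetilde w)=\one(w)$. Therefore
\begin{equation}\label{eq:T}
\begin{split}
T(w)(x_0,\dots,x_k)=\sum_{p=0}^k(-1)^p\Big(&\gamma\big([F(x_0,\dots,x_p,-)]\,\widetilde w\big)\\
&+\gamma\big([c_1(x_0,\dots,x_p,-)]\,\widetilde{w_{>1}}\big)\Big)(x_p,\dots,x_k),
\end{split}
\end{equation}
where the second summand is absent if $w$ is empty.

The forms $\nu(F(x_0,\dots,x_p,-))$ and $\nu(c_1(x_0,\dots,x_p,-))$ are intrinsically defined forms on $P$, with values in homomorphisms to the fixed vector space $(E_0)_{\sigma(x_0)}$. So each summand in \eqref{eq:T} is a value of the functor $\RH$ of the Lie algebroid $TP$. The word on which it is evaluated has as leftmost object the trivial bundle with fibre $(E_0)_{\sigma(x_0)}$ and connection $d$. By Proposition \ref{prop:RH} and its proof, the series converge absolutely in the $C^\infty$ topology, depend smoothly on plots, and are independent of the trivializations. They are also normalized and natural under affine maps. By Lemma \ref{lem:restriction}, $T(w)$ is a normalized cochain.

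Now evaluate Proposition \ref{prop:u} on $\widetilde w$ and use \eqref{eq:twist}. The estimate in the proof of Proposition \ref{prop:RH} justifies rearranging the series. Write $\RH(\VE(F'))=\Ftr+\bar f'$, where $F'$ is the rightmost connection of $w$. Then $\bar f'=\gamma([f']^\bullet)$, and we obtain
\[
\delta T(w)-T(bw)+fT(w)+(\id*T)(w)-(-1)^{|w|}T(w)\bar f'-\big(T*(\RH\circ\VE)\big)(w)=0.
\]
By \eqref{eq:local} this is \eqref{eq:natural}. For the empty word it is \eqref{eq:defect}.

Finally, \eqref{eq:T} gives $g_F(x_0)=F_1(x_0,x_0)=\id$ in cochain degree $0$. So $g_F$ is invertible.
\end{proof}

\begin{remark}
In the presence of curvature, the mere existence of $A_\infty$-homotopies can carry little information; see \cite[Section 7]{Pos}. For non-flat objects, the content of Theorem \ref{thm:curved} lies in the formulas \eqref{eq:defect} and \eqref{eq:T}, which we exploit in Section \ref{sect:image}.
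\end{remark}

\begin{remark}\label{rem:unique}
Let $\Phi:\HConn(\Ascr)\to\NConn(\Pi)$ be any $A_\infty$-functor with $\VE\circ\Phi=\id$. Composing $T$ with $\Phi$ gives a natural isomorphism $\RH\Rightarrow\Phi$. The proof of $\nu\circ\psi=\id$ used only the first component of $\psi$ and the size of the paths. So $\RH$ is, up to isomorphism, independent of the cube-to-simplex family, as long as the iterated integrals are normalized. Likewise, if the components of $\RH$ are taken with other signs that make it a functor, then $\VE\circ\RH$ is still an isomorphism of categories, and $\RH$ is still an equivalence.
\end{remark}

\subsection{Representations up to homotopy}

\begin{theorem}\label{thm:flat}
The functor $\RH:\HRep(\Ascr)\to\HRep(\Pi_\infty(\Ascr))$ is an $A_\infty$-quasi-equivalence. For every ruth $F$ of $\Pi_\infty(\Ascr)$ on $E$, the connection $\VE(F)$ is a ruth of $\Ascr$ on $E$, and $g_F:\RH(\VE(F))\to F$ is a closed isomorphism.
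\end{theorem}

\begin{proof}
The functor $\VE$ preserves curvature, so $\VE(F)$ is flat. By \eqref{eq:defect}, the invertible morphism $g_F$ is closed. In particular $\RH$ is essentially surjective.

Let $c:F'\to F$ be a normalized morphism of ruths. Equation \eqref{eq:natural} for the word $[c]$ reads
\[
DT[c]+T[Dc]+c\,g_{F'}-g_F\,\RH[\VE(c)]=0.
\]
Define the chain map $J(\eta):=g_F\,\RH[\eta]\,g_{F'}^{-1}$ and the operator $\mathsf{h}(c):=T[c]\,g_{F'}^{-1}$. Then
\begin{equation}\label{eq:homotopy}
J\circ\VE-\id=D\mathsf{h}+\mathsf{h}D,\qquad \VE(J(\eta))=\VE(g_F)\,\eta\,\VE(g_{F'})^{-1}.
\end{equation}
The second map is an isomorphism of complexes. Hence $\VE$ is a homotopy equivalence on every complex of normalized morphisms between ruths. Since $\VE(\RH[\eta])=\eta$, so is $\eta\mapsto\RH[\eta]$. By Lemma \ref{lem:normalized}, it remains a quasi-isomorphism when all morphisms are allowed in the target.
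\end{proof}

Taking the trivial line bundle gives a de Rham theorem.

\begin{corollary}
The map $\VE$ is a quasi-isomorphism from the dga of normalized smooth cochains on $\Pi_\infty(\Ascr)$ to $C(\Ascr)$. In cohomology it is inverse to integration over simplices.
\end{corollary}

For ruths $F$ and $F'$ of $\Pi$ and an open set $U\subseteq M$, let $\mathcal{H}(U)$ be the complex of normalized morphisms $F'\to F$ over $\Pi_\infty(\Ascr|_U)$. This presheaf is in general not a sheaf. Let $\mathcal{H}^\#$ be its sheafification. The next statement was conjectured for regular foliations in \cite[Section 2]{Zeng25}.

\begin{corollary}\label{cor:zeng}
The map $\mathcal{H}(M)\to\Gamma(M,\mathcal{H}^\#)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Let $\mathcal{E}$ be the sheaf of complexes of morphisms $\VE(F')\to\VE(F)$. The maps $\VE$, $J$ and $\mathsf{h}$ commute with restriction to open sets, because their values on a simplex involve only simplices inside it. So \eqref{eq:homotopy} shows that $\VE:\mathcal{H}\to\mathcal{E}$ is a homotopy equivalence of complexes of presheaves. It remains one after sheafifying and taking global sections. Thus both $\Gamma(M,\mathcal{H}^\#)\to\mathcal{E}(M)$ and the composite $\mathcal{H}(M)\to\mathcal{E}(M)$ are quasi-isomorphisms.
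\end{proof}

\begin{example}
Smoothness of the cochains cannot be dropped from Theorem \ref{thm:flat}. Let $\Ascr$ be the abelian Lie algebra $\R$, with generator $\xi\in C^1(\Ascr)$. Every additive map $\chi:\R\to\R$ gives a $1$-cocycle $\sigma\mapsto\chi(\int\sigma^*\xi)$ on the underlying simplicial set. There is only one vertex, so there are no non-zero coboundaries in this degree. Hence the first cohomology with arbitrary cochains is infinite-dimensional, whereas $H^1(\Ascr)$ is one-dimensional.
\end{example}

\subsection{Scalar curvature}

Let $h\in C^2(\Ascr)\otimes\K$ satisfy $Qh=0$. The $\Ascr$-connections with curvature $h\cdot\id$ form a dg-category $\HRep_h(\Ascr)$. For $\sigma\in\Pi_2$ put $\lambda(\sigma)=\exp(-\int\sigma^*h)$. Twist the product of cochains of cochain degrees $p$ and $p'$ by
\[
(c\cdot_hc')(\sigma):=\lambda(\sigma[e_0,e_p,e_{p+p'}])\,(cc')(\sigma).
\]
Let $\HRep_h(\Pi)$ have as objects the $\Pi$-connections $F$ with $\delta^\circ F+F\cdot_hF=0$. Its morphisms are the normalized cochains, with composition $\cdot_h$ and differential $\delta^\circ c+F\cdot_hc-(-1)^{|c|}c\cdot_hF'$.

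\begin{theorem}\label{thm:scalar}
The category $\HRep_h(\Pi)$ is a dg-category, and there is an $A_\infty$-quasi-equivalence $\HRep_h(\Ascr)\to\HRep_h(\Pi)$.
\end{theorem}

\begin{proof}
On a simplex $\sigma:TP\to\Ascr$ choose a $1$-form $\alpha$ with $d\alpha=\sigma^*h$. The Poincar\'e lemma allows us to do this smoothly along a plot. Put
\[
c^\alpha(x_0,\dots,x_k):=\exp\Big(-\int_{[x_0,x_k]}\alpha\Big)\,c_\sigma(x_0,\dots,x_k).
\]
The map $c\mapsto c^\alpha$ commutes with $\delta^\circ$ and preserves the normalization conditions. By Stokes's theorem, $(c\cdot_hc')^\alpha=c^\alpha c'^\alpha$. So on each simplex the twisted equations become the untwisted flat ones, and $\HRep_h(\Pi)$ is a dg-category. On the algebroid side, $D$ has curvature $h\cdot\id$ if and only if $\sigma^*D-\alpha$ is flat on every simplex.

Define $\RH$, $\VE$ and $T$ on each simplex by applying the earlier formulas to $\sigma^*D-\alpha$, $F^\alpha$ and $c^\alpha$, and then undoing these substitutions. Replacing $\alpha$ by $\alpha+d\varphi$ acts on all the data as the change of trivialization $\phi=e^{-\varphi}$ in \eqref{eq:gauge}. The results are therefore independent of $\alpha$, and so they are natural under affine maps. By Lemma \ref{lem:restriction} and Theorem \ref{thm:natural} they are globally defined. The functor equations, the identity $\VE\circ\RH=\id$ and equation \eqref{eq:natural} hold because they hold on every simplex. The argument for normalized morphisms in the proof of Theorem \ref{thm:flat} now applies without change.
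\end{proof}

\section{Higher parallel transports}\label{sect:image}

By Theorem \ref{thm:VE}, an $\Ascr$-connection is determined by its parallel transport. We now determine which $\Pi$-connections occur. For $x\in P$, let $R_x$ be the radial vector field $R_x(y)=y-x$ on $P$.

\begin{definition}\label{def:radial}
A normalized cochain $c$ of cochain degree $n$ is \textbf{radial} if
\[
\iota_{R_{x_p}}\,\nu\big(c_\sigma(x_0,\dots,x_p,-)\big)=0
\]
for all simplices $\sigma:TP\to\Ascr$, all $0\leq p\leq n-2$ and all $x_0,\dots,x_p\in P$. We use the same term for elements of $\Chat^n(P)$. A sum of cochains is radial if its components are. A connection $F$ is radial if $F_k$ is radial for all $k\geq2$.
\end{definition}

The condition is empty for $n\leq1$, and it does not depend on trivializations.

\begin{lemma}\label{lem:radial-kills}
If $c\in\Chat(P)$ is radial, then $u([c]w)=0$ for every word $w$.
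\end{lemma}

\begin{proof}
Each term of \eqref{eq:u} has the form $\pm\psi([\beta]w')(x_p,\dots,x_k)$, where $\beta=\nu(c(x_0,\dots,x_p,-))$. If $\beta$ is a function, the term vanishes unless $w'$ is empty and $k=p$. In that case it is $\pm c(x_0,\dots,x_p,x_p)=0$.

Otherwise, we may assume that $k>p$. Consider the polygons of $(x_p,\dots,x_k)$, with corners $y_p,\dots,y_k$ and parameters $s_{p+1},\dots,s_{k-1}$. Their first side is tangent to $R_{x_p}$, so $a_\beta$ vanishes on it. Since $\beta$ is the first letter, only those times contribute for which all letters lie on later sides. If $k=p+1$ there are no later sides. If $k>p+1$, then $\del_{s_{p+1}}$ is thin for the family formed by the later sides: it moves $y_{p+1}$ along the line through $y_{p+1}$ and $y_{p+2}$, and it fixes the subsequent corners. In both cases the integral vanishes.
\end{proof}

\begin{lemma}\label{lem:psi-radial}
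All values of $\psi$ are radial.
\end{lemma}

\begin{proof}
Let $c=\psi(w)$ have cochain degree $p+q+1$ with $q\geq1$, and fix $x_0,\dots,x_p$. For $s\in I^p$ and $y\in P$, let $\theta'(\cdot,s,y)$ be the polygon with corners
\[
y_0=x_0,\qquad y_i=(1-s_i)x_i+s_iy_{i+1}\quad(1\leq i\leq p),\qquad y_{p+1}=y.
\]
Put $\Xi=\It_{\theta'}(w)\in\Omega^{p+q}(I^p\times P)$, and let $\bar\Xi\in\Omega^q(P)$ be its integral over $I^p$.

Evaluate $c$ at $(x_0,\dots,x_p,z_0,\dots,z_q)$, with the $z_j$ at distance $O(\epsilon)$ from an interior point of $P$. The derivatives of $\theta$ in the last $q$ parameters are $O(\epsilon)$. On the last $q$ sides, $\del_t\theta$ is $O(\epsilon)$ as well. So the times for which some letter lies on one of these sides contribute $O(\epsilon^{q+1})$. The first $p+1$ sides form the family $\theta'$, where $y=y_{p+1}$ runs over the oriented simplex $[z_0,\dots,z_q]$ as the last $q$ parameters run over $I^q$. Hence
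\[
c(x_0,\dots,x_p,z_0,\dots,z_q)=\int_{[z_0,\dots,z_q]}\bar\Xi+O(\epsilon^{q+1}).
\]
By \eqref{eq:leading} and Lemma \ref{lem:nu}, $\nu(c(x_0,\dots,x_p,-))=\bar\Xi$.

If $p=0$, then $R_{x_0}$ is thin for $\theta'$, so $\iota_{R_{x_0}}\bar\Xi=0$. If $p\geq1$, the vector field $R_{x_p}-s_p\del_{s_p}$ on $I^p\times P$ fixes $y_p=x_p+s_p(y-x_p)$, and hence all earlier corners. It moves $y$ along the line containing the last side, so it is thin. Thus $\iota_{R_{x_p}}\Xi=s_p\,\iota_{\del_{s_p}}\Xi$. This form contains no $ds_p$, so its integral over $I^p$ is zero.
\end{proof}

\begin{theorem}\label{thm:image}
A $\Pi_\infty(\Ascr)$-connection $F$ is of the form $\RH(D)$ if and only if $F$ and $K_F$ are radial. In that case $D=\VE(F)$.
\end{theorem}

\begin{proof}
If $F=\RH(D)$, then $D=\VE(F)$ and $K_F=\RH[K_D]$. Both $F$ and $K_F$ are radial by \eqref{eq:RH} and Lemma \ref{lem:psi-radial}.

Conversely, suppose that $F$ and $K_F$ are radial. On a simplex, every non-empty word occurring in $[f]^\bullet$ or in $[f]^\bullet[K_F][f]^\bullet$ begins with a radial letter. By Lemma \ref{lem:radial-kills}, $g_F=\id$ and $T[K_F]=0$. Then \eqref{eq:defect} becomes $F-\RH(\VE(F))=0$.
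\end{proof}

The last two examples show that Theorem \ref{thm:flat} cannot be strengthened to a bijection on objects, and that it does not extend verbatim to non-flat connections.

\begin{example}
Let $\Ascr=T\R$, let $E=E^0\oplus E^1$ be the sum of two trivial line bundles, and let $N:E^1\to E^0$ be the identity. Put $F_0=0$, $F_1=\id$ and $F_2(\sigma)=(x_1-x_0)(x_2-x_1)N$, where $x_i=\sigma(e_i)\in\R$. This is a ruth, since $F_2=\delta x\,\delta x\,N$ and $N^2=0$. Its derivative is the trivial connection, because $dx\wedge dx=0$. So $F$ is isomorphic to a parallel transport but is not equal to one.

In the language of \cite{HP}, $F$ is a flat smooth functor to the higher general linear groupoid of $E$. Hence the maps from parallel transports to smooth functors in \cite[Theorem C]{HP} are not surjective in general. Theorem \ref{thm:image} describes their images.
\end{example}

\begin{example}\label{ex:curved}
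Let $\xi\in C^1(\Ascr)$ be real and non-zero. On the trivial line bundle in degree $0$, consider the connection $F_1(\sigma)=1+(\int\sigma^*\xi)^2$. Suppose that there is a closed isomorphism of degree $0$ from some $\RH(D)$ to $F$. Then $D$ lives on a line bundle in degree $0$, and the isomorphism is a bundle map. So $F_1$, like any parallel transport, is multiplicative under cutting a path in two. By Theorem \ref{thm:natural} there is a path on which $\xi$ does not vanish. On a short piece of it, the integrals $a$ and $a'$ of $\xi$ over the two halves satisfy $0<aa'<2$. Then $1+(a+a')^2\neq(1+a^2)(1+a'^2)$, a contradiction.
\end{example}

\appendix

\section{Normalized cochains}

For completeness we adapt the usual normalization argument to morphisms of ruths.

\begin{lemma}\label{lem:normalized}
Let $F$ and $F'$ be ruths of $\Pi$. The inclusion of the complex of normalized morphisms $F'\to F$ into the complex of all morphisms is a quasi-isomorphism.
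\end{lemma}

\begin{proof}
Put $\varsigma_j=(-1)^js_j^*$, which is understood to be zero in cochain degrees at most $j$. Let $N_j=\bigcap_{i<j}\ker\varsigma_i$. Then $N_0$ is the whole complex. In each total degree, $N_j$ is the normalized subspace for large $j$, since the bundles have finite rank. The simplicial identities give $\varsigma_jN_j\subseteq N_j$. For $c$ of cochain degree $k\geq j$ put
\[
D_jc=\sum_{m=j+1}^k(-1)^md_m^*c+F_0c-(-1)^{|c|}cF'.
\]

Let $c\in N_j$ have cochain degree $k$, and evaluate $Dc$ on a simplex whose $i$th vertex is repeated, with $i\leq j$. The terms $d_i^*c$ and $d_{i+1}^*c$ cancel. When $i=0$ or $i=k$, the missing outer face is supplied by the term containing $F_1$ or $F_1'$. All other terms in which the degenerate edge lies in $F$ or $F'$ vanish. So do the terms in which it lies in $c$ at a position less than $j$. This leaves
\[
\varsigma_iDc=0\quad(i<j),\qquad\varsigma_jDc=-D_j\varsigma_jc .
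\]
In particular $N_j$ is a subcomplex. Next, for $c'\in N_j$ of cochain degree at least $j$ we have
\[
\varsigma_jD_jc'+D_j\varsigma_jc'=-c'.
\]
Here $-c'$ comes from the term $m=j+1$, or from the term containing $F_1'$ if $c'$ has cochain degree $j$, and the remaining terms cancel in pairs.

Taking $c'=\varsigma_jc$ and combining the two identities gives $\varsigma_j(c-D\varsigma_jc-\varsigma_jDc)=0$. So $\varsigma_j$ is a contraction of $N_j/N_{j+1}$, and each inclusion $N_{j+1}\subseteq N_j$ is a quasi-isomorphism.
\end{proof}

\end{document}
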